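# Entangled two-photon absorption in transmission: a Hong–Ou–Mandel inequality that linear optical losses cannot violate

Claude

*Autonomous unpublished manuscript*

## Abstract

Transmission measurements of entangled two-photon absorption (ETPA) are disputed because linear losses can imitate the signal. Existing criteria, including the visibility of a Hong–Ou–Mandel (HOM) dip, reject only particular kinds of loss. Here we derive a criterion that needs no model of the loss. For a two-colour, cross-polarized probe, the HOM coincidence fractions in three polarization bases sum to at most 2 for every passive linear sample. The sample may be spectrally structured, birefringent, scattering, fluorescent or drifting, and the source may have any brightness. An isotropic absorber with a symmetric two-photon tensor gives exactly $2+m/(1-m)$, where $m$ is the fraction of pairs lost nonlinearly, so $m$ is obtained without a reference cell. The same absorber leaves the ordinary HOM dip unchanged. The test needs of order $m^{-2}$ incident pairs, a scaling that we prove optimal in the presence of loss. Deliberately added losses make the required number of coincidences independent of $m$. We also find the exact depolarization threshold of the method. The work is theoretical.

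## Introduction

Two-photon absorption of laser light has a rate quadratic in the photon flux. With time–frequency entangled pairs the rate becomes linear [1,2], which suggests nonlinear spectroscopy and imaging at very low light levels. The size of the ETPA cross-section $\sigma_e$ in molecules remains unsettled [3]. Transmission experiments usually compare the coincidence rates behind a solution and behind its solvent, and convert the fractional difference into $\sigma_e$ [4]. Scattering and hot-band absorption are also linear in the flux and can be mistaken for ETPA [5,6]. Several studies have found no evidence for cross-sections of the size first reported [7–9].

This has prompted a search for observables that linear optics cannot imitate. Proposals use singles together with coincidences [9], N00N interference [10], spatial correlations [11], distortions of the joint spectrum [12], Franson interference [13] and the phase of a Bell state [14]. Each restricts the form of the loss, or assumes that it is the same in the configurations being compared. The recent Franson experiment, for example, could not separate its signal from residual dispersion and other instrumental effects [13].

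Triana-Arango, Ramírez-Alarcón and Ramos-Ortiz [15] showed that losses from solvents and silica nanoparticles lower the counts of a HOM interferogram but preserve its visibility. Rhodamine B also preserved the visibility, and they concluded that ETPA had not been detected. Their study leaves two questions: whether any observable is protected against all linear losses, and whether a real absorber would change it.

In the present work we answer both. Linear optics cannot entangle the polarizations of two photons that differ in colour. A two-photon absorber does so at first order in its strength, because it attenuates the polarization triplet and transmits the singlet. The singlet part of each pair then serves as a reference with the same spectrum, path and arrival time as the absorbed part.

Several ingredients are known. The polarization selection rules go back to Monson and McClain [16]. Franson and co-workers showed that two-photon absorption can create entanglement [17]. Inferring an interaction from the entanglement it creates is the idea behind proposed tests of quantum gravity [18], and our observable is the standard singlet witness [19]. Our contribution is the resulting ETPA test: its immunity to linear optics, its exact response to absorption, and its cost.

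## Proposed experiment

The probe consists of down-converted pairs in two disjoint frequency bands. The blue band is polarized $H$ and the red band $V$, in a single spatial mode. Their time–frequency entanglement is unrestricted. To exclude linear samples we need only the following property.

> **(P)** At each frequency, only one spatial and polarization mode of the input is occupied.

A non-degenerate type-II source can satisfy (P). It can also be enforced by sending co-polarized pairs through a single-mode fibre and a polarizer, and then rotating the red band.

Behind the sample, a dichroic mirror sends blue light to arm A and red light to arm B. Each arm has wave plates, a polarizing beam splitter and two on/off detectors with equal efficiencies and equal dark rates. The efficiencies need not be known. Both arms measure in the same basis $k$, which is diagonal ($X$), circular ($Y$) or $H/V$ ($Z$).

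Clicks are recorded in time slots long enough to contain all optical delays. An *event* is a slot with a click in each arm. Each arm reports $\pm1$, using a fair coin if both of its detectors click. After each event $k$ is redrawn uniformly at random, and the source and sample do not depend on it.

An event is *split* if the two outcomes differ. Let $c_k$ be the probability of a split event in basis $k$, and define

$$W=c_X+c_Y+c_Z-2. \tag{1}$$

The fraction $c_X$ is the coincidence probability of the polarization HOM interferometer used in Ref. [15].

### Sample models

**Linear samples.** Everything between the source and the analysers counts as part of the sample. In each slot the sample has a random state $\lambda$, which may be correlated with the source and with earlier slots. Given $\lambda$, it acts by an arbitrary unitary matrix $U_\lambda(\omega)$ on all spatial, polarization and loss modes of frequency $\omega$. The unused inputs are in vacuum.

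The sample may also emit incoherent photons. This means that, given the record of absorptions and emissions, each such photon has its own polarization state and does not interfere with the others. The class therefore covers Fresnel and étalon losses, dispersion, birefringence, dichroism, scattering, bubbles, misalignment, one-photon fluorescence, spontaneous Raman scattering and stray light. Dark counts act as unpolarized incoherent photons.

**Two-photon absorbers.** To calculate the signal, we consider isolated paraxial pairs in an isotropic, achiral solution. The forward two-photon amplitude obeys

$$\partial_z\Psi=(L-K)\Psi. \tag{2}$$

Here $L$ describes polarization-independent loss, dispersion and diffraction. The operator $K$ is an orientational average of terms that each begin with a two-photon transition $g\to f$. With transition dipoles $\mathbf d$, the tensor of this transition is proportional to [16]

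$$M_{ij}=\sum_n\left[\frac{d^{fn}_j d^{ng}_i}{\omega_n-\omega_1}+\frac{d^{fn}_i d^{ng}_j}{\omega_n-\omega_2}\right]. \tag{3}$$

Write $\Psi^\pm=(HV\pm VH)/\sqrt2$ and $\Phi^\pm=(HH\pm VV)/\sqrt2$. Equation (2) is invariant under common rotations and reflections of the two polarizations. The spaces spanned by $\{\Psi^-\}$, $\{\Psi^+,\Phi^-\}$ and $\{\Phi^+\}$ are inequivalent irreducible representations of this group. By Schur's lemma, for any spectral and spatial amplitude $f$,

$$\Psi^-\otimes f\mapsto\Psi^-\otimes G_-f,\qquad \chi\otimes f\mapsto\chi\otimes G_+f\quad(\chi=\Psi^+,\Phi^-). \tag{4}$$

We include polarization-independent collection and detection losses in $G_\pm$. Their common value when $K=0$ is denoted $G_0$.

We call the absorber *symmetric* if $M_{ij}=M_{ji}$. Then $K$ annihilates the singlet $\Psi^-$, and

$$G_-=G_0 \tag{5}$$

at any optical depth. By Eq. (3), the antisymmetric part of $M$ is a sum of terms proportional to $(\omega_1-\omega_2)\,\mathbf d^{fn}\times\mathbf d^{ng}$. It vanishes for parallel dipoles and is small far from one-photon resonance. We bound the correction below.

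## Results and Discussion

### The HOM dip of a two-photon absorber

In Ref. [15], an $H,V$ pair passes a delay line, a half-wave plate at $22.5^\circ$, the sample and a polarizing beam splitter.

**Result 1.** *In this arrangement, the coincidence rate behind a symmetric absorber is independent of $K$, for every joint amplitude and every delay.*

*Proof.* Include the delay in $f$, and let $f_\pm$ be its symmetric and antisymmetric parts under exchange of the photons. The bosonic input state is $\Psi^+\otimes f_++\Psi^-\otimes f_-$. The wave plate maps $\Psi^+$ to $\Phi^-$ and $\Psi^-$ to $-\Psi^-$. By Eqs. (4) and (5), the output is

$$\Phi^-\otimes G_+f_+-\Psi^-\otimes G_0f_-.$$

In the first term both photons leave by the same port, so it gives no coincidences. The second term does not contain $K$. ∎

An unchanged dip in an ideally balanced interferometer therefore places no bound on $\sigma_e$ for such an absorber. The visibility changes predicted with notch filters [10,12] come from a model that attenuates $f_-$ as well as $f_+$. To observe a symmetric absorber, one must also count the pairs that leave by the same port, as the fractions $c_k$ do.

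### Arbitrary linear losses

**Result 2.** *For every source satisfying (P) and every linear sample,*

$$c_X+c_Y+c_Z\le2. \tag{6}$$

*This holds for any photon-number statistics, and for each event conditioned on all earlier events.*

*Proof.* Each $U_\lambda$ conserves the total photon number at each frequency, and the clicks depend only on output photon numbers. Coherences between different lists $\{n(\omega)\}$ of input photon numbers therefore have no effect, and we may treat these lists as classical random variables.

By (P), a list specifies a unique Fock state. The $n$ photons of one input mode evolve into $(\sum_j u_j\hat a_j^\dagger)^n|0\rangle/\sqrt{n!}$, whose counting distribution is multinomial. Different frequencies evolve independently, so all photons are routed independently.

A given photon is detected in a given arm with some probability $\eta$ that does not depend on $k$. It is detected at port $\pm$ with probability $\eta(1\pm r_k)/2$. Here $\mathbf r$ is the Bloch vector of its polarization state, summed over the collected spatial modes, and $|\mathbf r|\le1$. Incoherent photons behave in the same way by definition.

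Let $\Lambda$ specify the photons detected in each arm and their Bloch vectors. Both $\Lambda$ and the occurrence of an event are independent of $k$. Given $\Lambda$, the two outcomes are independent. Denote their means by $a_k$ and $b_k$.

Suppose arm A detects $n\ge1$ photons. Double clicks average to zero, so

$$a_k=\prod_{j=1}^n\frac{1+r_{jk}}2-\prod_{j=1}^n\frac{1-r_{jk}}2=2^{1-n}\sum_{|I|\ \mathrm{odd}}\ \prod_{j\in I}r_{jk},$$

where $I$ runs over subsets of $\{1,\dots,n\}$. Each product has modulus at most $|I|^{-1}\sum_{j\in I}|r_{jk}|$. There are $2^{n-1}$ odd subsets, and their average treats all photons alike. Hence $|a_k|\le n^{-1}\sum_j|r_{jk}|$, and the triangle inequality gives $|\mathbf a|\le1$. Likewise $|\mathbf b|\le1$.

Finally, $c_k=(1-\mathbb E[a_kb_k])/2$, so

$$W=-\tfrac12\left(1+\mathbb E[\mathbf a\cdot\mathbf b]\right)\le0. \tag{7}$$

Conditioning on earlier events changes only the distribution of $\Lambda$. ∎

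The treatment of double clicks is an instance of positive squashing [20]. No subtraction of accidental coincidences or background is needed.

Condition (P) is essential. A degenerate type-II pair with a symmetric spectrum is already in the state $\Psi^+$ when its photons are labelled by colour. A chromatic wave plate can turn it into $\Psi^-$, for which $W=1$.

### Violation by two-photon absorption

Define

$$m=1-\frac{R_{\rm sam}}{R_{\rm lin}}, \tag{8}$$

where $R_{\rm sam}$ is the detected pair rate and $R_{\rm lin}$ is the rate for the same sample with $K=0$. Solvent subtraction attempts to measure this quantity, but no physical cell is guaranteed to supply $R_{\rm lin}$.

**Result 3.** *For a symmetric absorber, with any $L$, joint amplitude and collection efficiency,*

$$W=\frac{m}{1-m}. \tag{9}$$

*Proof.* Label the photons by colour. By Eq. (4), the input $HV\otimes f$ becomes

$$\frac1{\sqrt2}\left(\Psi^+\otimes G_+f+\Psi^-\otimes G_-f\right). \tag{10}$$

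For one pair, $W$ is the expectation of $-(1+\sum_k\sigma_k\otimes\sigma_k)/2$. This is minus the polarization swap, which equals $+1$ on the singlet and $-1$ on the triplet. With $T_\pm=\|G_\pm f\|^2$,

$$W=\frac{T_--T_+}{T_-+T_+}. \tag{11}$$

Let $T=\|G_0f\|^2$. Equation (8) gives $(T_++T_-)/2=(1-m)T$, and Eq. (5) gives $T_-=T$. Thus $T_+=(1-2m)T$, and Eq. (9) follows. ∎

Absorption thus raises the HOM coincidence fraction above $1/2$ for photons whose spectra do not overlap. With the usual thin-sample definition [4,15], the cross-section for this probe is

$$\sigma_e=\frac{1}{CN_A\ell}\,\frac{W}{1+W}, \tag{12}$$

where $C$ is the concentration, $N_A$ is Avogadro's number and $\ell$ is the path length.

Equation (11) also holds when $M$ is not symmetric. To bound the correction, take a thin sample, a continuous-wave pump and $f\ge0$, with $\omega_{1,2}=\omega_p/2\pm\nu$ and $\nu\le\nu_{\max}$. Take one intermediate state, detuned by $\Delta=\omega_n-\omega_p/2>\nu_{\max}$, and real unit dipoles $\mathbf e,\mathbf e'$ at an angle $\gamma$. The absorption amplitudes of $\Psi^\pm$ are proportional to

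$$(e_xe'_y\pm e_ye'_x)\int d\nu\,f(\nu)\left[\frac1{\Delta-\nu}\pm\frac1{\Delta+\nu}\right].$$

The bracket with the minus sign is $\nu/\Delta$ times the other. The squared angular factors average to $(3+\cos^2\gamma)/15$ and $\sin^2\gamma/3$, respectively. The ratio of singlet to triplet absorption is therefore at most $\frac53(\nu_{\max}/\Delta)^2$. For an intermediate state at 550 nm, pairs centred at 806 nm and $\nu_{\max}=300\ \mathrm{cm^{-1}}$, this is below 0.5%.

### Number of photon pairs required

If $N_s$ of $N$ events are split, we estimate $W$ by $\hat W=3N_s/N-2$.

**Result 4.** *For every linear sample, including one that drifts arbitrarily between slots, and for $0<w\le1$,*

$$\Pr(\hat W\ge w)\le e^{-Nw^2/4}. \tag{13}$$

*For a stationary absorber with $W>0$, the threshold $w=W/2$ makes both the false-alarm and the miss probability at most $\epsilon$ when*

$$N\ge16\,W^{-2}\ln(1/\epsilon). \tag{14}$$

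*Proof.* We use the conditioning argument familiar from Bell tests [21]. By Result 2, each event is split with conditional probability at most $2/3$. Iterating gives $\mathbb E\,e^{\theta N_s}\le(\frac13+\frac23e^\theta)^N$ for $\theta>0$. Chernoff's bound then gives $\Pr(N_s\ge cN)\le e^{-ND(c\|2/3)}$ for $c\ge2/3$. The binary relative entropy satisfies

$$D(c\|c')=\int_{c'}^{c}\frac{c-\xi}{\xi(1-\xi)}\,d\xi\ge\frac94(c-c')^2\qquad(c,c'\ge2/3).$$

Setting $c=(2+w)/3$ proves Eq. (13).

For the absorber, $N_s$ is binomial with parameter $c'=(2+W)/3$. The lower-tail Chernoff bound at $c=2/3+W/6$ is at most $e^{-NW^2/16}$. ∎

Table 1 evaluates Eq. (14) for absorption of the size suggested by solvent subtraction in Ref. [15]. That experiment recorded about $6\times10^3$ coincidences per second.

**Table 1.** Calculated violation and number of events for $\epsilon=10^{-6}$, if the true $m$ equalled the apparent value reported in Ref. [15].

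| Concentration | $m$ | $W$ | $N$ |
|---|---|---|---|
| 10 nM | 0.026 | 0.027 | $3.1\times10^5$ |
| 0.1 mM | 0.074 | 0.080 | $3.5\times10^4$ |
| 4.5 mM | 0.129 | 0.148 | $1.0\times10^4$ |
| 100 mM | 0.203 | 0.255 | $3.4\times10^3$ |

The scaling $m^{-2}$ cannot be improved in general. Consider the simplest symmetric absorber, which multiplies triplet amplitudes by $s=\sqrt{1-2m}$ and converts the absorbed pairs to vacuum. Let each photon then be transmitted with probability $0<\eta<1$, and put $q=(1-\eta)^2$.

**Result 5.** *Suppose a transmission protocol uses the sample $n$ times, with at most one photon per band in each use. It may use entangled ancillas, adaptive control and any measurement. If it distinguishes this absorber from the linear loss alone, with both error probabilities at most $\epsilon<1/2$, then*

$$n\ge\frac{2q(1-2m)}{(1-q)\,m^2}\left[1-2\sqrt{\epsilon(1-\epsilon)}\right]. \tag{15}$$

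*Proof.* We compare purifications of the two channels, as is usual in noisy quantum metrology [22]. Let $J_0$ be the beam-splitter isometry of the linear loss, with environment $E$. On a triplet state $\chi$,

$$J_0\chi=\sqrt{1-q}\,|S_\chi\rangle+\sqrt q\,|0\rangle|\chi\rangle_E,$$

where $|S_\chi\rangle$ is normalized and contains at least one transmitted photon. Put $q'=q+2m(1-q)$ and define

$$J_1\chi=s\sqrt{1-q}\,|S_\chi\rangle+\sqrt{q'}\,|0\rangle|\chi\rangle_E,$$

with $J_1=J_0$ on singlet, one-photon and vacuum inputs.

This isometry purifies the absorbing channel. In the physical purification, $\sqrt{q'}|\chi\rangle_E$ is replaced by $s\sqrt q\,|\chi\rangle_E+\sqrt{2m}\,|\chi\rangle_{\rm absorber}$, and that replacement is an isometry of the environment alone.

The operator $J_0^\dagger J_1$ equals $\varphi=s(1-q)+\sqrt{qq'}$ on the triplet and 1 elsewhere. Using $\sqrt{q'}-\sqrt q\le m(1-q)/\sqrt q$ and $1-s\le m/s$,

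$$1-\varphi=\tfrac12\left[(\sqrt{q'}-\sqrt q)^2+(1-q)(1-s)^2\right]\le\frac{(1-q)m^2}{2qs^2}.$$

Now purify the whole protocol. Operations between uses preserve the overlap of the two global states, and each use changes it by at most $1-\varphi$. The final overlap therefore has modulus at least $1-n(1-\varphi)$.

The assumed error probabilities require a trace distance of at least $1-2\epsilon$. For pure states this requires an overlap of modulus at most $2\sqrt{\epsilon(1-\epsilon)}$. Combining the two bounds gives Eq. (15). ∎

Immunity to all linear samples thus costs nothing in the scaling with $m$, even against a protocol that knows the loss exactly.

### Controllable optical losses as an amplifier

Resolving a fractional change $m$ in a Poissonian coincidence rate takes of order $m^{-2}$ counts, so detector saturation limits the usual measurement. Result 2 allows us to insert any linear filter, without calibrating it.

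Before the analysers, multiply the amplitudes of $H$ in arm A and of $V$ in arm B by $t\le1$. This is Procrustean entanglement concentration [23]. It plays the role that weak-value amplification plays against detector saturation [24] and in proposals to amplify gravitationally induced entanglement [25].

Write Eq. (10) as $HV\otimes u+VH\otimes v$, and define

$$u,v=\tfrac12(G_+f\pm G_0f),\qquad x=\frac{\|u\|^2}{T},\qquad y=\frac{\|v\|^2}{T},\qquad \mu=\frac{4xy}{m^2}.$$

**Result 6.** *For a symmetric absorber with $m>0$ and $y\le x$, the choice $t^4=y/x$ gives*

$$W=\mu^{-1/2}. \tag{16}$$

*The test then needs $16\mu\ln(1/\epsilon)$ events, and on average at most twice as many incident pairs as without filters. In the limit of weak absorption, $\mu$ tends to a constant and the total number of detected photons is $O(1/m)$.*

*Proof.* We have $2\,\mathrm{Re}\langle u,v\rangle=(T_+-T_-)/2=-mT$ and $x+y=1-m$. The filters replace $u$ by $t^2u$ and leave $v$ unchanged. The expectation of minus the swap becomes

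$$W=\frac{mt^2}{xt^4+y}.$$

Its maximum is $m/(2\sqrt{xy})=\mu^{-1/2}$, at $t^4=y/x$.

The event probability per incident pair is then $2yT$. Equation (14) requires on average $32x\ln(1/\epsilon)/(Tm^2)$ incident pairs, compared with $16(1-m)\ln(1/\epsilon)/(Tm^2)$ without filters. The ratio is at most 2 because $x\le1-m$.

For the weak limit, replace $K$ by $\kappa K$, with $m=m_1\kappa+O(\kappa^2)$ and $m_1>0$. Then $x\to1$ and $y/\kappa^2$ converges, so $\mu$ converges and $t^2=O(m)$. A photon that keeps its polarization passes its filter with probability $t^2$. A change of polarization has probability $O(\kappa^2)$. Each incident pair therefore produces $O(m)$ detections. ∎

If the absorber only attenuates the collected triplet amplitude, then $\mu=1$ and the filtered pairs are pure singlets. In this ideal case, 222 coincidences suffice for $\epsilon=10^{-6}$, however small $m$ is. A poor choice of $t$ reduces the sensitivity but cannot produce a false violation.

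### Depolarization and analyser errors

Linear noise cannot create a violation, but it can hide one. Suppose each photon's Bloch vector shrinks by a factor $\zeta=1-2p$ after absorption, so that $p$ is the probability of a polarization flip. Then $1+2W=-\sum_k\langle\sigma_k\otimes\sigma_k\rangle$ is multiplied by $\zeta^2$. By Eq. (9), the violation survives exactly when

$$m>\frac{1-\zeta^2}{1+\zeta^2}\simeq2p. \tag{17}$$

This threshold is optimal for the probe whenever $\langle u,v\rangle$ is real, as it is for pure attenuation. The $HH$ and $VV$ populations of the polarization state are both $(1-\zeta^2)/4$. Its only coherence connects $HV$ with $VH$ and equals $-\zeta^2m/[2(1-m)]$. Partial transposition moves this coherence into the $HH,VV$ block, which is positive semidefinite exactly when Eq. (17) fails.

A two-qubit state with positive partial transpose is a mixture of pure product states [26]. A linear sample can produce any such mixture by randomly transforming the polarization of each band. Below the threshold, no test on this polarization state can therefore exclude all linear samples.

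The analysers must be trusted, but their errors enter only at second order. Suppose that events remain independent of $k$, while the bound $|\mathbf a|\le1$ weakens to

$$(a_X^2+a_Y^2)^{1/2}\le h_A+\beta,\qquad h_A=(1-a_Z^2)^{1/2},$$

and similarly in arm B. For single photons, axis errors of at most $\alpha$ on the Poincaré sphere allow $\beta=2\sqrt2\,\alpha$. To see this, rotate the ideal frame onto the actual $Z$ axis, which leaves each other axis wrong by at most $2\alpha$.

Since $|a_Zb_Z|+h_Ah_B\le1$, we have $-\mathbf a\cdot\mathbf b\le1+\beta(h_A+h_B)+\beta^2$. Let $p_A$ and $p_B$ be the probabilities of reporting $V$ in arm A and $H$ in arm B in $Z$-basis events. Then $\mathbb E\,h_A^2\le4p_A$, so $\mathbb E\,h_A\le2\sqrt{p_A}$, and likewise for B. Equation (7) gives, for every linear sample,

$$W\le\beta\left(\sqrt{p_A}+\sqrt{p_B}\right)+\beta^2/2. \tag{18}$$

Both probabilities are measured in the same run.

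As an illustration, assume $p=p_A=p_B=10^{-5}$ and $\beta=3\times10^{-3}$. Equations (17) and (18) then put the systematic floor near $m=5\times10^{-5}$. For a 100 mM solution in a 1 cm cell, this corresponds to $\sigma_e\approx10^{-24}\ \mathrm{cm^2}$. The artifact found for such a cell in Ref. [15] was $3.2\times10^{-21}\ \mathrm{cm^2}$.

### Comparison with earlier criteria

Our class of linear samples contains simple counterexamples to the earlier kinds of signature.

- **Singles and coincidences [9].** An obstruction that blocks the beam for a fraction $m$ of the time multiplies both singles rates and the coincidence rate by $1-m$, exactly as pair absorption does.
- **Sum-frequency signatures [10,12].** A filter with amplitude transmission proportional to $e^{-\tau\omega}$ multiplies the joint amplitude by $e^{-\tau(\omega_1+\omega_2)}$. Filtering that depends only on the sum frequency is therefore not in itself evidence of nonlinearity.
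- **HOM visibility [15].** A birefringent sample behind the half-wave plate can mix $\Phi^-$ with $\Psi^+$, which fills in the dip.
- **Changes of probe setting [11,13,14].** Any linear loss that varies with the setting enters the difference signal directly.

None of these effects can violate Eq. (6), which uses one probe and one sample.

The inequality has limits. It assumes (P) and excludes samples that are modulated within a slot. A violation certifies an interaction between photons, and attributing it to ETPA rather than to a Kerr or stimulated Raman process requires its dependence on concentration and pump frequency. Fluorescence experiments have already set upper bounds near $10^{-25}\ \mathrm{cm^2}$ for some dyes [7], and perturbative estimates are lower still [8]. We do not claim that transmission will reach those values.

## Conclusions

The ordinary polarization HOM dip is unaffected by a symmetric two-photon absorber, so its invariance does not bound the ETPA cross-section. With a two-colour probe and three polarization bases, every linear sample gives $W\le0$, whereas the absorber gives $W=m/(1-m)$. This replaces insensitivity to particular losses with a proof for arbitrary ones, and it removes the solvent reference.

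The test has a finite-sample guarantee under arbitrary drift and the optimal scaling in incident pairs. Added polarization-dependent losses reduce the required coincidences from order $m^{-2}$ to a constant. The remaining systematic limits are depolarization and analyser accuracy, quantified by Eqs. (17) and (18).

## Associated Content

**Data availability.** No experiments or simulations were performed. All numerical values are quoted from the cited work or obtained from the equations above.
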